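\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Finite energy 2D Oldroyd-B fluids with diffusive stress]{Global Regularity and the Threshold for Uniqueness for 2D Oldroyd-B Fluids with Diffusive Stress and Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2D Oldroyd-B system with stress diffusion has global solutions for all velocities and nonnegative stresses of finite energy, and these are regular and uniformly bounded away from $t=0$. They are unique if the initial energy density is in $L\log L$. Uniqueness fails in $L(\log L)^\beta$ for every $\beta<1$.
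\end{abstract}

\maketitle

\section{Introduction}
In the Oldroyd-B description of a dilute polymer solution, the molecules are Hookean springs carried by an incompressible viscous solvent. The second moment of their distribution is a nonnegative symmetric matrix $\sigma$, the added stress, and their number density is $\rho\ge0$. When the stress diffuses in space, these quantities and the velocity $u$ obey
\begin{equation}\label{sys}
\left\{\begin{aligned}
&(\pa_t+u\cdot\na-\nu\Delta)u+\na p=K\dv\sigma,\qquad \dv u=0,\\
&(\pa_t+u\cdot\na-\kappa\Delta+2k)\sigma=(\na u)\sigma+\sigma(\na u)^T+2k\rho\,\I,\\
&(\pa_t+u\cdot\na)\rho=0.
\end{aligned}\right.
\end{equation}
We work in $\R^2$, with $(\na u)_{ij}=\pa_ju^i$ and positive constants $\nu,\kappa,K,k$. The energy density and the energy are
\[
e=|u|^2+K\Tr\sigma,\qquad E=\int e\,dx .
\]
The change of scale
\begin{equation}\label{scale}
(u,\sigma,\rho)\mapsto(\lambda u,\lambda^2\sigma,\lambda^2\rho)(\lambda x,\lambda^2t),\qquad k\mapsto\lambda^2k
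\end{equation}
preserves both \eqref{sys} and $E$. Thus the energy space $(u,\sigma)\in L^2\times L^1$ is critical, as $L^2$ is for the 2D Navier--Stokes equations. Those equations are globally well-posed in their energy space, and we ask whether the same is true of \eqref{sys}.

Our starting point is the theorem of Constantin and Kliegl \cite[Theorem 1]{CK}. It gives a unique global strong solution for divergence-free $u_0\in H^2$ and nonnegative $\sigma_0,\rho_0\in L^1\cap H^1$, with bounds that grow in time. Assuming only $\rho_0\in L^1\cap L^4$ for the density, we prove the following.
\begin{itemize}
\item Finite energy suffices for global existence and regularity, and the bounds are uniform in time (Theorem \ref{t1}).
\item The solution is unique if $\int(e_0-\Lambda)_+\,dx=o(1/\log\Lambda)$ as $\Lambda\to\infty$. This holds if $e_0\in L\log L$ (Theorem \ref{t2}).
\item With $O$ in place of $o$, there can be a continuum of solutions, all obeying the energy equality. A logarithmic point singularity in the velocity alone, or in the stress alone, produces this (Theorem \ref{t3}).
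\end{itemize}

We mention the earlier work closest to ours. Barrett and Boyaval \cite{BB} constructed weak solutions in bounded planar domains for $u_0\in L^2$ and bounded, uniformly positive $\sigma_0$. Strong solutions in the presence of boundaries were obtained in \cite{NWYZ} and, for creeping flow with $H^1$ stress, in \cite{WZZ}. La \cite{La} proved large time bounds and decay for the variant in which $\rho$ also diffuses. Bul\'\i\v cek, M\'alek and Rodriguez \cite{BMR} proved well-posedness for $L^2$ velocity and $L^2$ stress in a modified model whose free energy is quadratic in the stress. All of these require a stress that is at least square integrable, which is a subcritical condition.

The stress equation resembles $\pa_tv=\Delta v+v^2$ in $L^1(\R^2)$, the doubly critical problem of Brezis and Cazenave \cite{BC}. There $L\log L$ is the threshold for the existence of nonnegative solutions \cite{Mi}; here it governs uniqueness. Our estimates use a splitting of the data in the spirit of Calder\'on \cite{Ca}, Nash's inequality \cite{Na}, and time weighted norms as in Kato \cite{Ka}. Deriving non-uniqueness from an instability in similarity variables is an idea of Jia and \v Sver\'ak \cite{JS}. The reduction to an equation for the amplitude of a Gaussian is modeled on the study of long time asymptotics in \cite{BKL,GW}.

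\section{Finite Energy Solutions: a priori bounds}
We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $\PP$ for the Leray projector and $G_t$ for the kernel of $e^{t\Delta}$. We use freely the bounds
\[
\|\na^je^{t\Delta}f\|_p\le Ct^{-\frac j2-\frac1q+\frac1p}\|f\|_q,\qquad 1\le q\le p\le\infty .
\]
For $j\ge1$ they also hold for $\na^je^{t\Delta}\PP$, whose kernel is bounded by $C(\sqrt t+|x|)^{-2-j}$.

Data are \emph{admissible} if $u_0\in L^2$ is divergence-free, $\sigma_0\in L^1$ is symmetric and nonnegative, and $\rho_0\in L^1\cap L^4$ is nonnegative. A \emph{solution} is a distributional solution of \eqref{sys} for $t>0$, with $\sigma=\sigma^T\ge0$ and $\rho\ge0$, such that
\begin{gather*}
u\in C([0,\infty);L^2),\qquad \sigma\in C([0,\infty);L^1),\qquad \rho\in L^\infty(0,\infty;L^1\cap L^4),\\
u,\sigma\in L^\infty(s,T;L^2)\cap L^2(s,T;H^1)\quad\text{for all }0<s<T<\infty,
\end{gather*}
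$\rho$ is weakly continuous in $L^4$ on $[0,\infty)$, and the data are attained. Until Section \ref{s4}, constants $C$ depend only on $\nu,\kappa,K$ and upper bounds for $k$ and $E(0)+\|\rho_0\|_1+\|\rho_0\|_4$.

The integral of $\rho$ is conserved. For positive times we may test the velocity equation with $2u$ and integrate the trace of the stress equation. The terms $\int\sigma:\na u$ cancel, and
\begin{equation}\label{en}
E(t)+\int_s^t\Big(2\nu\|\na u\|_2^2+2kK\int\Tr\sigma\,dx\Big)dt'=E(s)+4kK(t-s)\|\rho_0\|_1 .
\end{equation}
By continuity this holds for $s=0$ as well, so $u\in L^2(0,T;H^1)$. By DiPerna and Lions \cite{DL}, such a velocity determines $\rho$ and conserves $\|\rho\|_p$ for $1\le p\le4$.

We begin with the linear problem
\begin{equation}\label{lin}
(\pa_t+u\cdot\na-\kappa\Delta+2k)\theta=(\na u)\theta+\theta(\na u)^T+g\,\I,\qquad\theta(0)=\theta_0 .
\end{equation}
Here $u$ is divergence-free with norm at most $C$ in $L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$, $\theta_0\in L^1\cap L^2$ is symmetric, and $g\in L^\infty(0,1;L^1\cap L^2)$. Ladyzhenskaya's inequality gives, as in \cite{CK},
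\begin{equation}\label{l2}
\tfrac d{dt}\|\theta\|_2^2+\kappa\|\na\theta\|_2^2\le C\|\na u\|_2^2\|\theta\|_2^2+C\|g\|_2\|\theta\|_2 .
\end{equation}
This yields existence and uniqueness in $L^\infty L^2\cap L^2H^1$ in the usual way. If $u$ is smooth and $\theta_0,g\ge0$, then $\theta\ge0$ by \cite[Proposition 1]{CK}, whose proof uses only the sign of the source. This passes to general $u$ by approximation and uniqueness.

In Duhamel's formula the terms $u\theta$ and $(\na u)\theta$ are bounded in $L^\infty L^1$ and $L^2L^1$ by $C\sup\|\theta\|_2$, which gives \eqref{b} below. Finally, let $g=0$ and $m=\sup_{s\le t}\|\theta(s)\|_1$. By \eqref{l2} and Nash's inequality $\|\theta\|_2^2\le C\|\theta\|_1\|\na\theta\|_2$, the function $y=\|\theta\|_2^2\exp(-C\int_0^s\|\na u\|_2^2)$ obeys $y'\le-y^2/(Cm^2)$ on $[0,t]$. We have obtained:

\begin{prop}\label{p1}
Problem \eqref{lin} has a unique solution in $L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$. It belongs to $C([0,1];L^1\cap L^2)$ and is nonnegative if $\theta_0$ and $g$ are. For $t\le1$,
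\begin{align}
\|\theta(t)\|_2+\|\na\theta\|_{L^2L^2}&\le C\big(\|\theta_0\|_2+\|g\|_{L^\infty L^2}\big),\label{a}\\
\|\theta(t)-e^{\kappa t\Delta}\theta_0\|_1&\le C\sqrt t\,\big(\|\theta_0\|_{L^1\cap L^2}+\|g\|_{L^\infty(L^1\cap L^2)}\big),\label{b}\\
\sqrt t\,\|\theta(t)\|_2&\le C\sup_{s\le t}\|\theta(s)\|_1\qquad\text{if }g=0.\label{c}
\end{align}
\end{prop}

Call a solution of \eqref{sys} \emph{tame} if $\sigma\in L^\infty(0,1;L^2)$. By \eqref{l2}, its stress is then the solution given by Proposition \ref{p1} with $g=2k\rho$. Every solution becomes tame after a positive translation in time.

We measure the concentration of the initial energy by
\begin{equation}\label{eta}
\eta(t)=\int\big(e_0-t^{-1/2}\big)_+dx+t^{1/8},\qquad0<t\le1 .
\end{equation}
This function is increasing, bounded by $C$, and tends to $0$ with $t$. Fix $t\le1$, put $\Lambda=t^{-1/2}$ and $A=\{e_0>2\Lambda\}$, and note that $\int_Ae_0\le2\eta(t)$. Split $u=v+w$, where
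\begin{equation}\label{split}
v(s)=e^{\nu s\Delta}v_0,\qquad v_0=\PP(1_{A^c}u_0),\qquad w_0=\PP(1_Au_0).
\end{equation}
Since $\|v_0\|_4^4\le C\Lambda$, we have
\begin{equation}\label{v}
\int_0^t\|\na v\|_\infty ds\le C(\Lambda t)^{1/4}=Ct^{1/8},\qquad\int_0^t\|v\|_4^4\,ds\le Ct^{1/2}.
\end{equation}

Suppose first that the solution is tame. Write $\sigma=\sigma^\flat+\sigma^\sharp$, where $\sigma^\flat$ solves \eqref{lin} with datum $1_{A^c}\sigma_0$ and $g=2k\rho$, and $\sigma^\sharp$ solves it with datum $1_A\sigma_0$ and $g=0$. Both parts are nonnegative, so $\|\sigma^\sharp\|_1\le C$. By \eqref{a}, $\|\sigma^\flat\|_2^2\le C\Lambda$. We test the equation of $w$ with $2w$ and add the integrated trace of the equation of $K\sigma^\sharp$. The terms $\int\sigma^\sharp:\na w$ cancel:
\begin{align*}
\frac d{ds}\Big(\|w\|_2^2&+K\int\Tr\sigma^\sharp\Big)+2\nu\|\na w\|_2^2\\
&\le2K\int\sigma^\sharp:\na v-2K\int\sigma^\flat:\na w-2\int(u\cdot\na v)\cdot w\\
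&\le C\|\na v\|_\infty+C\Lambda+\nu\|\na w\|_2^2 .
\end{align*}
Consequently
\[
\sup_{s\le t}\big(\|w\|_2^2+\|\sigma^\sharp\|_1\big)+\int_0^t\|\na w\|_2^2\,ds\le C\eta(t).
\]
We apply Ladyzhenskaya's inequality to $w$, \eqref{c} to $\sigma^\sharp$, and \eqref{a}, \eqref{b} to $\sigma^\flat$, noting that $\sqrt{t\Lambda}=t^{1/4}$. This gives \eqref{tail} below for tame solutions.

For a general solution, apply this to its translate by $s>0$ and let $s\to0$. The function $\eta$ of the translate converges to \eqref{eta}, because $e(s)\to e_0$ in $L^1$. Fatou's lemma then gives:

\begin{prop}\label{p2}
Every solution satisfies, for $0<t\le1$,
\begin{equation}\label{tail}
\begin{gathered}
\|u(t)-e^{\nu t\Delta}u_0\|_2^2+\|\sigma(t)-e^{\kappa t\Delta}\sigma_0\|_1\le C\eta(t),\\
\sqrt t\,\|\sigma(t)\|_2+\Big(\int_0^t\|u\|_4^4\,ds\Big)^{1/2}\le C\eta(t).
\end{gathered}
\end{equation}
\end{prop}

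Next we bound derivatives, keeping track of the power of $\eta=\eta(t)$. Rescale by \eqref{scale} with $\lambda=\sqrt t$, so that time $t$ becomes time $1$. The new source $g=2k\rho$ obeys $\|g\|_2+\|g\|_4\le Ct\le C\eta$. By \eqref{tail} and \eqref{a}, on $I=[\frac18,1]$,
\[
\|\sigma\|_{L^\infty L^2\cap L^2H^1}\le C\eta,\qquad\|u\|_{L^4L^4}\le C\eta^{1/2}.
\]
Each step below starts at a time when the relevant norm is controlled by its time average, or uses the smoothing of the heat flow. We therefore shrink $I$ from the left finitely many times, keeping $I\supset[\frac12,1]$.

With $\omega=\operatorname{curl}u$, we have the inequalities of \cite[Section 2]{CK}:
\begin{equation}\label{ck}
\begin{aligned}
\tfrac d{ds}\|\omega\|_2^2+\nu\|\na\omega\|_2^2&\le C\|\na\sigma\|_2^2,\\
\tfrac d{ds}\|\na\sigma\|_2^2+\kappa\|\Delta\sigma\|_2^2&\le C\big(\|\na u\|_2^2\|\na\sigma\|_2^2+\|\sigma\|_4^2\|\na u\|_4^2+\|g\|_2^2\big),\\
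\tfrac d{ds}\|\na\omega\|_2^2+\nu\|\Delta\omega\|_2^2&\le C\big(\|u\|_\infty^2\|\na\omega\|_2^2+\|\Delta\sigma\|_2^2\big).
\end{aligned}
\end{equation}
In our class they are justified, one after the other, by difference quotients in $x$. Together with Ladyzhenskaya's inequality and $\|u\|_\infty^2\le C\|u\|_2\|\Delta u\|_2$, they show that on $I$
\begin{equation}\label{strong}
u\in L^\infty H^2\cap L^2H^3,\qquad\sigma\in L^\infty H^1\cap L^2H^2,
\end{equation}
with norms at most $C$. In particular $\|u\|_\infty+\|\na u\|_4\le C$.

We now treat both equations as linear. By the Sobolev embeddings,
\[
\|(\pa_s-\kappa\Delta)\sigma\|_p\le C\|\sigma\|_{W^{1,p}}+C\eta,\qquad p=2,4 .
\]
Duhamel's formula and Gronwall's lemma with kernel $(s-s')^{-1/2}$ give $\|\sigma\|_{H^1}\le C\eta$. Two more uses of Duhamel's formula, with kernel $(s-s')^{-3/4}$, give $\|\sigma\|_{W^{1,4}}\le C\eta$ and then $\|\sigma\|_{W^{1,\infty}}\le C\eta$. It follows that $\|(\pa_s-\nu\Delta)u\|_4\le C\eta+C\|\na u\|_4$. Starting from a time when $\|u\|_4\le C\eta^{1/2}$, the same argument bounds $u$ by $C\eta^{1/2}$ in $W^{1,4}$ and then in $W^{1,\infty}$. Undoing the scaling gives \eqref{k1} and \eqref{k2} below.

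These imply that $F=K\sigma-u\otimes u$ satisfies $\|\na^jF(s)\|_p\le C\eta(s)s^{-1-j/2+1/p}$ for $j=0,1$ and $p\ge2$. In the formula
\begin{equation}\label{duh}
u(t)-e^{\nu t\Delta}u_0=\int_0^te^{\nu(t-s)\Delta}\PP\dv F(s)\,ds
\end{equation}
we use the bound on $\|F\|_2$ for $s<t/2$ and the bound on $\|\na^jF\|_p$ for $s>t/2$. This gives \eqref{k3}.

\begin{prop}\label{p3}
Let $0<t\le1$. Every solution satisfies \eqref{strong} on $[t/2,t]$, with norms bounded by $C$ times a power of $1/t$. For $j=0,1$,
\begin{align}
\|\na^j\sigma(t)\|_p&\le C\eta(t)\,t^{-1-\frac j2+\frac1p},&&2\le p\le\infty,\label{k1}\\
\|\na^ju(t)\|_p&\le C\eta(t)^{1/2}\,t^{-\frac{1+j}2+\frac1p},&&4\le p\le\infty,\label{k2}\\
\|\na^j(u(t)-e^{\nu t\Delta}u_0)\|_p&\le C\eta(t)\,t^{-\frac{1+j}2+\frac1p},&&2\le p\le\infty.\label{k3}
\end{align}
\end{prop}

By translation, solutions are strong at all positive times. It remains to remove the linear growth allowed by \eqref{en}. Stretching does not change the determinant of the stress, as noted in \cite{CK}. We combine this with the classical concavity of $q(S)=\sqrt{\Det S}$ on positive matrices.

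We have $q'(S)=\frac12q(S)S^{-1}$, so $q'(S):S=q(S)$ and $\Tr q'(S)\ge1$. Also $q'(S):(BS+SB^T)=0$ if $\Tr B=0$. Take $S=\sigma+\epsilon\I$ and $d_\epsilon=q(S)-\epsilon\in[0,\frac12\Tr\sigma]$. Then $q'(S):\sigma\le d_\epsilon$, and $q'(S):\Delta\sigma\ge\Delta d_\epsilon$ by concavity. Since $\dv u=0$ and $q(S)^2\ge\epsilon\Tr\sigma$,
\[
\big|q'(S):\big((\na u)\sigma+\sigma(\na u)^T\big)\big|=\epsilon\,\frac{|\operatorname{cof}\sigma:\na u|}{q(S)}\le C\sqrt{\epsilon\Tr\sigma}\,|\na u| .
\]
Therefore
\[
(\pa_t+u\cdot\na-\kappa\Delta+2k)d_\epsilon\ge2k\rho-C\sqrt{\epsilon\Tr\sigma}\,|\na u| .
\]
The last term is $O(\sqrt\epsilon)$ in $L^1(0,T;L^1)$. We integrate, let $\epsilon\to0$, multiply by $2K$ and subtract from \eqref{en}. The source cancels, and with $D=\int(\Tr\sigma-2\sqrt{\Det\sigma})\,dx\ge0$ we obtain
\[
\tfrac d{dt}\big(\|u\|_2^2+KD\big)+2\nu\|\na u\|_2^2+2kKD\le0
\]
in the sense of distributions. Hence $\|u\|_2^2\le E(0)$, and \eqref{en} gives $E'+2kE\le2kE(0)+4kK\|\rho_0\|_1$. This proves:

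\begin{prop}\label{p4}
Every solution satisfies, for all $t\ge0$,
\[
\|u(t)\|_2^2+2\nu\int_0^t\|\na u\|_2^2\,ds\le E(0),\qquad E(t)\le E(0)+2K\|\rho_0\|_1 .
\]
\end{prop}

\section{Finite Energy Solutions: Global Regularity and Uniqueness}
\begin{prop}\label{p5}
Let $(u^n,\sigma^n,\rho^n)$ be solutions whose data converge in $L^2\times L^1\times(L^1\cap L^4)$. Then a subsequence converges to a solution with the limiting data. The convergence of $(u^n,\sigma^n)$ is locally uniform in $\R^2\times(0,\infty)$.
\end{prop}

\begin{proof}
By Propositions \ref{p3} and \ref{p4}, on each interval $[s,T]$ with $s>0$ the pairs $(u^n,\sigma^n)$ are bounded in the spaces \eqref{strong} and in $L^\infty W^{1,\infty}$. Their time derivatives are then bounded in $L^2L^2$, so a subsequence converges locally uniformly. Since $u^n\rho^n$ is bounded in $L^\infty L^1$, we may also assume that $\rho^n$ converges weakly in $L^4$, uniformly on each $[0,T]$. The limit solves \eqref{sys} for $t>0$.

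The functions \eqref{eta} converge, so by Fatou's lemma the limit obeys \eqref{tail}. Hence $(u,\sigma)(t)\to(u_0,\sigma_0)$ in $L^2\times L^1$ as $t\to0$. For $t>0$, continuity of $u$ in $L^2$ follows from the bounds, and continuity of $\sigma$ in $L^1$ follows from Proposition \ref{p1}.
\end{proof}

\begin{thm}\label{t1}
For all admissible data there is a global solution of \eqref{sys}. If $\sigma_0\in L^2$, there is a tame one. Every solution obeys the energy equality \eqref{en} from $s=0$, and is strong in the sense of \eqref{strong} on compact subintervals of $(0,\infty)$. For every $\delta>0$,
\[
\sup_{t\ge\delta}\big(\|u(t)\|_{H^2\cap W^{1,\infty}}+\|\sigma(t)\|_{H^1\cap W^{1,\infty}}\big)\le C(\delta),
\]
where $C(\delta)$ depends on the data only through a bound for $E(0)+\|\rho_0\|_1+\|\rho_0\|_4$. Moreover, $\|\na u(t)\|_2\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
Mollify the data, solve by the theorem of \cite{CK} quoted in the introduction, and apply Proposition \ref{p5}. If $\sigma_0\in L^2$, the limit is tame by \eqref{a}.

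The uniform bound follows from Proposition \ref{p3}, applied for $t\ge1$ to the translate by $t-1$, whose energy is controlled by Proposition \ref{p4}. Finally, $\|\omega\|_2^2$ is integrable on $(0,\infty)$, and by \eqref{ck} its derivative is bounded above for $t\ge1$. It therefore tends to $0$.
\end{proof}

\begin{thm}\label{t2}
Suppose that the data are admissible and that
\begin{equation}\label{cond}
\lim_{\Lambda\to\infty}\ \log\Lambda\int(e_0-\Lambda)_+\,dx=0 .
\end{equation}
Then the solution is unique. In particular this is so if $\int e_0\log(2+e_0)\,dx<\infty$.
\end{thm}

\begin{proof}
Put $\ell(t)=\log(1/t)$. Condition \eqref{cond} says that $\ell\eta\to0$ as $t\to0$. Let $(u_i,\sigma_i,\rho_i)$, $i=1,2$, be solutions with the same data, and denote their differences by $\delta u,\delta\sigma,\delta\rho$. Throughout, $t$ is small. By \eqref{tail},
\begin{equation}\label{X}
X(t):=\sup_{s\le t}\|\delta\sigma(s)\|_1\le C\eta(t)\le C/\ell(t).
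\end{equation}

\emph{The velocity.} Since $F$ is bounded in $L^1$, \eqref{duh} shows that
\[
Y(t)=\sup_{s\le t}\big(s^{-1/2}\|\delta u(s)\|_1+s^{-1/4}\|\delta u(s)\|_{4/3}\big)
\]
is finite, and that $Y(t)\le C\sup_{s\le t}\|\delta F(s)\|_1$. By \eqref{k2} the right side is at most $CX+C\eta^{1/2}Y$. Thus $Y\le CX$.

\emph{The density.} Let $\phi$ be bounded with $\|\na\phi\|_\infty\le1$, and let $\phi_s$ solve $(\pa_s+u_1\cdot\na)\phi_s=0$ with $\phi_t=\phi$. By \eqref{k2}, $\|\na u_1(s)\|_\infty\le1/(4s)$, so $\|\na\phi_s\|_\infty\le(t/s)^{1/4}$. The fluxes $u_i\rho_i$ are bounded in $L^1$, and therefore $|\int\delta\rho(s)\phi_s|\le Cs(t/s)^{1/4}\to0$ as $s\to0$. It follows that
\[
\Big|\int\delta\rho(t)\phi\,dx\Big|=\Big|\int_0^t\!\!\int\rho_2\,\delta u\cdot\na\phi_s\,dx\,ds\Big|\le Ct^{5/4}X(t).
\]
By duality, $\|e^{\kappa(t-s)\Delta}\delta\rho(s)\|_1\le C(t-s)^{-1/2}s^{5/4}X(s)$.

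\emph{The stress.} We remove the derivative from $\delta u$ by writing
\[
(\pa_m\delta u^i)\sigma_2^{mj}=\pa_m(\delta u^i\sigma_2^{mj})-\delta u^i\pa_m\sigma_2^{mj}.
\]
Then $(\pa_t-\kappa\Delta+2k)\delta\sigma=\dv A_1+A_2+2k\,\delta\rho\,\I$, where
\[
|A_1|\le C\big(|u_1||\delta\sigma|+|\sigma_2||\delta u|\big),\qquad|A_2|\le C\big(|\na u_1||\delta\sigma|+|\na\sigma_2||\delta u|\big).
\]
By Proposition \ref{p3}, $\|A_1(s)\|_1\le C\eta^{1/2}s^{-1/2}X(s)$ and $\|A_2(s)\|_1\le Ch(s)X(s)$, with
\[
h(s)=\|\na e^{\nu s\Delta}u_0\|_\infty+\eta(s)/s .
\]
We use Duhamel's formula from a positive time, which we then send to $0$. The terms $A_1$ and $\delta\rho$ contribute at most $C(\eta^{1/2}+t)X(t)$ and can be absorbed. Hence
\begin{equation}\label{gr}
X(t)\le C_0\int_0^th(s)X(s)\,ds .
\end{equation}

The function $h$ need not be integrable at $0$, but it is small on the intervals $[t^2,t]$. Indeed, use the splitting \eqref{split} at time $t$. We have $\|\na e^{\nu s\Delta}w_0\|_\infty\le Cs^{-1/2}\|\na e^{\nu s\Delta/2}w_0\|_2$, and the last norm has square integral in $s$ at most $C\|w_0\|_2^2\le C\eta(t)$. By \eqref{v} and the Schwarz inequality,
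\[
\int_{t^2}^th\,ds\le C\big(t^{1/8}+(\ell\eta)^{1/2}+\ell\eta\big)\to0\qquad\text{as }t\to0 .
\]
Choose $t_0$ so that this integral is at most $1/(4C_0)$ for $t\le t_0$, and put $t_j=t_0^{2^j}$. Then \eqref{gr} gives $X(t_j)\le\frac14\sum_{i\ge j}X(t_i)$. By \eqref{X} the number $S=\sup_j2^jX(t_j)$ is finite, and we have just shown that $S\le S/2$. So $X(t_0)=0$, and the solutions agree on $[0,t_0]$.

At positive times the energy density is bounded, so \eqref{cond} holds again and the argument can be restarted. By continuity the solutions agree for all time. The last assertion follows from $\log\Lambda\int(e_0-\Lambda)_+\le\int_{\{e_0>\Lambda\}}e_0\log e_0$.
\end{proof}

\section{Finite Energy Solutions: Non-uniqueness}\label{s4}
We keep the notation $\ell(t)=\log(1/t)$. Let $\chi(x)=\chi_1(|x|/r_0)$, with $r_0\le\frac12$, be a smooth nonnegative cutoff, equal to $1$ near $0$ and supported in $|x|\le r_0$. Define
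\[
\psi=\frac{\chi\,x_1x_2}{|x|^2\,\ell(|x|^2)},\qquad V=(\pa_2\psi,-\pa_1\psi),\qquad f=\frac{\chi}{\pi|x|^2\,\ell(|x|^2)^2}.
\]
Then $|V|+|x||\na V|\le C/(|x|\ell(|x|^2))$ on the support of $\chi$, and $\int_{|x|^2<t}f=1/\ell(t)$ for small $t$. Also $\|V\|_2+\|f\|_1\to0$ as $r_0\to0$. Put
\[
N=\diag(1,0),\qquad J=\diag(1,-1),\qquad\gamma=\frac K{32\pi\kappa(\kappa+\nu)} .
\]

\begin{thm}\label{t3}
Let $(\bar u,\bar\sigma,\rho_0)$ be admissible, with $\bar u\in H^1$ and $\bar\sigma\in L^2$. Let
\[
u_0=\bar u+aV,\qquad\sigma_0=\bar\sigma+bfN,
\]
where either
\begin{align*}
&\text{\rm(I)}&&a=5(\kappa+\nu),\quad b=0,&&H_*=0,&&Z=N,\qquad\text{or}\\
&\text{\rm(II)}&&a=0,\quad b=\tfrac{45}{16\gamma},&&H_*=\tfrac5{4\gamma}N,&&Z=\diag(\tfrac13,1).
\end{align*}
Then $\int(e_0-\Lambda)_+\,dx=O(1/\log\Lambda)$. For every $\vartheta\ge0$ there is a solution with data $(u_0,\sigma_0,\rho_0)$ such that, as $t\to0$,
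\begin{equation}\label{asym}
\Big\|\sigma(t)-\Big(\frac{H_*}{\ell(t)}+\frac{\vartheta Z}{\ell(t)^{5/4}}\Big)G_{\kappa t}\Big\|_2=O\big(t^{-1/2}\ell(t)^{-3/2}\big).
\end{equation}
Different values of $\vartheta$ give different solutions.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{asym}, since $\|G_{\kappa t}\|_2=(8\pi\kappa t)^{-1/2}$. Fix $\vartheta$. Constants may now depend on the data and on $\vartheta$, but not on $t$ or on the index $n$ introduced below. Times are small, independently of $n$, and $\ell$ means $\ell(t)$.

\emph{Approximate solutions.} Take $t_n\to0$, and set $\ell_n=\ell(t_n)$ and $H_n=H_*+\vartheta\ell_n^{-1/4}Z\ge0$. We change the stress in a small disk:
\[
\sigma_0^n=\bar\sigma+bfN\,1_{\{|x|^2>t_n\}}+\frac{H_n}{\pi t_n\ell_n}1_{\{|x|^2<t_n\}} .
\]
Then $\sigma_0^n\to\sigma_0$ in $L^1$ and $\|\sigma_0^n\|_2\le Ct_n^{-1/2}\ell_n^{-1}$. Let $(u,\sigma,\rho)$, with the index $n$ suppressed, be a tame solution with data $(u_0,\sigma^n_0,\rho_0)$.

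We estimate the tail of the initial energy density term by term. The part $|\bar u|^2+K\Tr\bar\sigma$ is in $L^2$ and contributes $O(1/\Lambda)$. The functions $|V|^2$ and $f$ exceed $\Lambda$ only in $|x|^2\le C/\Lambda$, where their integrals are $O(1/\log\Lambda)$. The last term of $\sigma_0^n$ has mass $O(1/\ell_n)$ and contributes only if $\Lambda\le C/t_n$. This proves the first assertion of the theorem, and shows that $\eta\le C/\ell$ uniformly in $n$.

A smooth cutoff at $|x|\sim\sqrt t$ splits $V$ into $V_1+V_2$, with $\|V_1\|_1\le C\sqrt t/\ell$ and $\|V_2\|_\infty+\|\na V_2\|_2\le Ct^{-1/2}/\ell$. This bounds $e^{\nu t\Delta}u_0$, and \eqref{k1}, \eqref{k3} give
\begin{equation}\label{star}
\sqrt t\,\big(\|\sigma\|_2+\|\na u\|_2+\|u\|_\infty\big)+t\big(\|\na\sigma\|_2+\|\na u\|_\infty\big)\le C/\ell .
\end{equation}

The stress accumulated near the origin is described by the matrix
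\[
M(t)=\int(\sigma(t)-\sigma_0)\,dx+\frac{bN}{\ell}.
\]
Integrating the stress equation, we find
\begin{equation}\label{M}
tM'=t\int\big((\na u)\sigma+\sigma(\na u)^T\big)dx+\frac{bN}{\ell^2}+O(t).
\end{equation}
By \eqref{star}, $t|M'|\le C\ell^{-2}$. On $(0,t_n)$ we can use instead the bound $\|\sigma\|_2\le Ct_n^{-1/2}\ell_n^{-1}$ from \eqref{a}, which shows that $\int\sigma$ changes by $O(\ell_n^{-2})$ there. Hence
\begin{equation}\label{M0}
\ell_nM(t_n)=H_n+O(1/\ell_n),\qquad|M(t)|\le C/\ell\quad\text{for }t\ge t_n .
\end{equation}

\emph{The stress is nearly Gaussian.} We claim that
\begin{equation}\label{gauss}
\|\sigma(t)-M(t)G_{\kappa t}\|_2\le Ct^{-1/2}\ell^{-3/2}\qquad\text{if }t':=t/\ell\ge t_n .
\end{equation}
Put $r=\sqrt{t'}$, and note that $\ell(t')$ is comparable to $\ell$. Write $\sigma=\sigma^{\rm in}+\sigma^{\rm out}$, where $\sigma^{\rm in}$ solves \eqref{lin} with $g=0$ and datum $(\sigma_0^n-\bar\sigma)1_{\{|x|<r\}}$. Both parts are nonnegative. The datum of $\sigma^{\rm out}$ is $\bar\sigma+bfN1_{\{|x|>r\}}$, so by \eqref{a}
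\begin{equation}\label{out}
\|\sigma^{\rm out}(s)\|_2\le\frac C{r\ell^2}=Ct^{-1/2}\ell^{-3/2}.
\end{equation}
With \eqref{star}, this shows that $\int\sigma^{\rm out}$ changes by $O(\ell^{-3})$ on $[0,t']$. Its initial value is $\int\sigma_0-bN/\ell(t')$, and therefore
\begin{equation}\label{in}
\int\sigma^{\rm in}(t')\,dx=M(t')+O(\ell^{-3})=M(t)+O(\ell^{-2}\log\ell).
\end{equation}
By \eqref{star}, $\int\sigma$ changes by $O(1/\ell)$ on $[0,t']$. Thus $c=\Tr\sigma^{\rm in}$, whose initial integral is $O(1/\ell)$, obeys $\int c\le C/\ell$ on that interval.

Let $W$ be the mollification at scale $r/2$ of $\min\{(|x|-\frac32r)_+,\sqrt t\}$. Then $W=0$ for $|x|<r$, and
\[
|\na W|\le1,\qquad|\Delta W|\le C/r,\qquad\min\{|x|,\sqrt t\}\le W+2r .
\]
By \eqref{star}, the moment $P(s)=\int Wc\,dx$ satisfies, for $s\le t'=r^2$,
\[
P'\le C\|\na u\|_\infty P+\frac C\ell\Big(\|u\|_\infty+\frac1r\Big)\le\frac P{4s}+\frac{C}{\ell\sqrt s}.
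\]
We have $P(0)=0$, and for fixed $n$ \eqref{b} gives $P(s)=O(\sqrt s)$ as $s\to0$. We may thus integrate $(s^{-1/4}P)'$ from $0$, obtaining $P(t')\le Cr/\ell$. Hence $\int\min\{|x|,\sqrt t\}\,c(t')\,dx\le Cr/\ell$. Since
\[
\|G_{\kappa(t-t')}(\cdot-y)-G_{\kappa t}\|_2\le Ct^{-1}\big(\min\{|y|,\sqrt t\}+r\big),
\]
we conclude that
\begin{equation}\label{in2}
\Big\|e^{\kappa(t-t')\Delta}\sigma^{\rm in}(t')-G_{\kappa t}\int\sigma^{\rm in}(t')\,dx\Big\|_2\le\frac{Cr}{t\ell}=Ct^{-1/2}\ell^{-3/2}.
\end{equation}
Finally, \eqref{star} gives $\|(\pa_s-\kappa\Delta)\sigma\|_2\le Cs^{-3/2}\ell^{-2}$ on $[t',t]$, so
\[
\|\sigma(t)-e^{\kappa(t-t')\Delta}\sigma(t')\|_2\le C/(r\ell^2).
\]
Together with \eqref{out}, \eqref{in} and \eqref{in2}, this proves \eqref{gauss}.

\emph{The strain.} Let $t\ge t_n\ell_n^2$. We compute
\[
B(t):=t\int\na u\,G_{\kappa t}\,dx=t\,(\na e^{\kappa t\Delta}u(t))(0)
\]
from \eqref{duh}. The contribution of $\bar u$ is $O(\sqrt t)$. By parity and incompressibility, $(\na e^{\zeta\Delta}V)(0)$ is a multiple of $J$. The angular mean of $x_1^2x_2^2/|x|^4$ is $\frac18$, so for $\zeta=(\kappa+\nu)t$ the coefficient is
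\[
\int\psi\,\pa_1\pa_2G_\zeta\,dx=\frac1{32\zeta^2}\int\frac{\chi|x|^2G_\zeta}{\ell(|x|^2)}\,dx=\frac1{8\zeta\ell}+O\Big(\frac1{t\ell^2}\Big).
\]

In the integral term, the kernel of $t\na e^{(\kappa t+\nu(t-s))\Delta}\PP\dv$ has norm $O(t^{-1/2})$ in $L^2$ and $O(t^{-1/4})$ in $L^{4/3}$. Since
\[
\|u\otimes u\|_4\le\|u\|_2^{1/2}\|u\|_\infty^{3/2}\le Cs^{-3/4}\ell^{-3/2},
\]
the inertial term contributes $O(\ell^{-3/2})$. We then replace $\sigma(s)$ by $M(t)G_{\kappa s}$. For $t/\ell\le s\le t$ we have $s/\ell(s)\ge t_n$, so by \eqref{gauss} and the bound on $M'$ the $L^2$ error is $O(s^{-1/2}\ell^{-3/2})$. For $s<t/\ell$ it is $O(s^{-1/2}\ell^{-1})$, by \eqref{star} and \eqref{M0}. The replacement therefore changes $B$ by $O(\ell^{-3/2})$.

Let $M^\circ=M-\frac12(\Tr M)\I$. The average of $(M\xi)\otimes\xi-(\xi\cdot M\xi)\,\xi\otimes\xi$ over $|\xi|=1$ is $\frac14M^\circ$. Taking Fourier transforms,
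\[
\big(\na\PP\dv(MG_\zeta)\big)(0)=-\frac{M^\circ}{16\pi\zeta^2}.
\]
With $\zeta=\kappa t+\nu(t-s)+\kappa s$ we have $t\int_0^t\zeta^{-2}ds=1/(2\kappa(\kappa+\nu))$. Thus
\begin{equation}\label{B}
B=\frac{\alpha J}{\ell}-\gamma M^\circ+O(\ell^{-3/2}),\qquad\alpha=\frac a{8(\kappa+\nu)} .
\end{equation}

\emph{The reduced equation.} By \eqref{star}, \eqref{M} and \eqref{gauss},
\[
tM'=BM+MB^T+bN\ell^{-2}+O(\ell^{-5/2}).
\]
Set $H=\ell M$ and $\tau=-\log\ell$, so that $\tau\to-\infty$ as $t\to0$. Using \eqref{M0} and \eqref{B}, we obtain for $t\ge t_n\ell_n^2$
\begin{equation}\label{ode}
\frac{dH}{d\tau}=\Phi(H)+O(e^{\tau/2}),
\end{equation}
where $\Phi(H)=-H+(\alpha J-\gamma H^\circ)H+H(\alpha J-\gamma H^\circ)+bN$. In components,
\begin{align*}
\Phi_{11}&=(2\alpha-1)H_{11}-\gamma H_{11}(H_{11}-H_{22})-2\gamma H_{12}^2+b,\\
\Phi_{22}&=-(2\alpha+1)H_{22}+\gamma H_{22}(H_{11}-H_{22})-2\gamma H_{12}^2,\\
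\Phi_{12}&=-H_{12}-\gamma H_{12}(H_{11}+H_{22}).
\end{align*}
We have $\alpha=\frac58$ in case (I) and $\alpha=0$ in case (II). In both cases $\Phi(H_*)=0$, and $L=\Phi'(H_*)$ satisfies $LZ=\frac14Z$. The other eigenvalues of $L$ are $-1$ and $-\frac94$ in case (I), and $-\frac94$ and $-\frac72$ in case (II). Hence $|e^{\tau L}|\le Ce^{\tau/4}$ for $\tau\ge0$.

Since $\Phi$ is quadratic, $y=H-H_*-\vartheta e^{\tau/4}Z$ obeys
\[
\frac{dy}{d\tau}=Ly+O\big(|y|^2+e^{\tau/2}\big).
\]
Let $\tau_n$ be the value of $\tau$ at $t=t_n\ell_n^2$. Between $t_n$ and $t_n\ell_n^2$ the variable $\tau$ increases by $O(\ell_n^{-1}\log\ell_n)$, and $dH/d\tau$ is bounded. So \eqref{M0} gives $|y(\tau_n)|\le Ce^{\tau_n/2}$. As long as $|y|\le e^{\tau/4}$, variation of constants yields
\[
|y(\tau)|\le Ce^{(\tau-\tau_n)/4}e^{\tau_n/2}+C\int_{\tau_n}^\tau e^{(\tau-\tau')/4}e^{\tau'/2}\,d\tau'\le C_1e^{\tau/2}.
\]
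Choose $\tau_*$, independent of $n$, with $C_1e^{\tau_*/4}<1$. By continuity, $|y|\le C_1\ell^{-1/2}$ on $[\tau_n,\tau_*]$.

Combined with \eqref{gauss}, this is \eqref{asym} for the $n$th solution, uniformly in $n$, on an interval $[t_n\ell_n^2,t_*]$. By Proposition \ref{p5} a subsequence converges to a solution with data $(u_0,\sigma_0,\rho_0)$. It satisfies \eqref{asym} by Fatou's lemma.
\end{proof}

\noindent{\bf Remark.} The bound $\int(e_0-\Lambda)_+\,dx=O(1/\log\Lambda)$ implies $e_0\in L(\log L)^\beta$ for every $\beta<1$, by summing over dyadic $\Lambda$. Thus both forms of the hypothesis of Theorem \ref{t2} are sharp. The solutions just constructed inherit \eqref{star}, so $\sigma\in L^2(0,1;L^2)$ and the products $u\sigma$ and $(\na u)\sigma$ are integrable up to $t=0$. In case (I) with $\bar\sigma=0$ and $\rho_0=0$, one solution is the Navier--Stokes flow with $\sigma\equiv0$. The solutions with $\vartheta>0$ develop a nonzero stress from zero initial stress, without forcing.

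\begin{cor}
Give the admissible data the topology of $L^2\times L^1\times(L^1\cap L^4)$. The data with a unique solution form a dense $G_\delta$ set. The data with a continuum of solutions are also dense.
\end{cor}

\begin{proof}
The second assertion follows from Theorem \ref{t3} on letting $r_0\to0$. For the first, fix a metric for the locally uniform convergence of $(u,\sigma)$ in $\R^2\times(0,\infty)$. By Proposition \ref{p5}, the set of data having two solutions at distance at least $1/m$ is closed. By Theorem \ref{t2} it contains no data with bounded $e_0$, so it has empty interior. Baire's theorem completes the proof.
\end{proof}

\section{Conclusion}
For the planar Oldroyd-B system with stress diffusion, finite energy of the velocity and stress gives global solutions that are regular for $t>0$ and remain bounded as $t\to\infty$. In contrast with the 2D Navier--Stokes equations, finite energy does not give uniqueness, for which $L\log L$ integrability of the energy density is the sharp condition in the scale $L(\log L)^\beta$. We have not determined which positive values of the upper limit in \eqref{cond} still force uniqueness, and we do not claim that the assumption $\rho_0\in L^4$ is necessary.

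\end{document}
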